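\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Increasing functions and sharp stability]{The Fong--Tsui theorem: increasing functions and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $f(|T|)\leq f(|\re T|)$ forces a bounded operator $T$ to be
self-adjoint if $f$ is strictly increasing and is convex, concave, real
analytic, or $C^1$ with positive derivative. This fails for some
bi-Lipschitz and for some $C^\infty$ strictly increasing functions. We also
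show that the supremum of $\|\im T\|$ over contractions with
$|T|\leq|\re T|+\varepsilon I$ is asymptotic to $\sqrt{2\varepsilon}$ as
$\varepsilon\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal B(\mathcal H)$ is the algebra of bounded operators on a
complex Hilbert space $\mathcal H$. The modulus of $T\in\mathcal B(\mathcal H)$
is $|T|=(T^*T)^{1/2}$, and $T=\re T+i\im T$ is its Cartesian decomposition.
We write $E_X$ for the spectral measure of a self-adjoint operator $X$ and
$|J|$ for the length of an interval $J$. Scalars are identified with multiples
of $I$.

Fong and Istr\u{a}\c{t}escu \cite{FI} showed that an operator with
$|T|^2\leq(\re T)^2$ is self-adjoint, and Fong and Tsui \cite{FT} conjectured
that the weaker condition
\begin{equation}\label{eq:FT}
 |T|\leq|\re T|
\end{equation}
is enough. After partial results such as \cite{M,MS}, this was proved by
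Aouichaoui, Kittaneh and Ma \cite{AKM}; see also \cite{Ma}.

The theorem has been extended in two directions. Stankovi\'c \cite{S} replaced
\eqref{eq:FT} by
\begin{equation}\label{eq:f}
 f(|T|)\leq f(|\re T|),
\end{equation}
where $f$ is non-constant and operator monotone on an open interval containing
both spectra. He also showed that every strictly increasing $f$ will do for
matrices and in von Neumann algebras with a faithful normal finite trace.
Ma \cite[Theorem~4.1]{Ma} proved that $|T|\leq|\re T|+\varepsilon$, with
$0\leq\varepsilon\leq\|T\|$, gives
$\|\im T\|\leq6\|T\|^{7/8}\varepsilon^{1/8}$. The exponent of $\varepsilon$
cannot exceed $1/2$, and \cite[Section~5]{Ma} leaves open whether $1/2$ is
attained. We remove operator monotonicity from the first result and reach the
exponent $1/2$ in the second.

Call a strictly increasing function $f\colon[0,\infty)\to\mathbb R$
\emph{left regular} if for each $m>0$ there is $p\in(0,1]$ such that, with
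$u(t)=(f(m)-f(t))^p$, the limit
\begin{equation}\label{eq:regular}
 \lim_{\substack{s\to m\\ s<t\leq m}}\frac{u(s)-u(t)}{t-s}
\end{equation}
exists in $(0,\infty)$. This holds with $p=1$ if, on $(0,\infty)$, the function
$f$ is convex, concave, or $C^1$ with positive derivative. It also holds if $f$
is real analytic there: take $1/p$ to be the order of the zero of $f-f(m)$
at $m$.

\begin{theorem}\label{thm:main}
Let $f$ be left regular and $T\in\mathcal B(\mathcal H)$. If
$f(|T|)\leq f(|\re T|)$, then $T=T^*$.
\end{theorem}

A function may be continued affinely outside a compact interval containing the
two spectra, so Theorem~\ref{thm:main} includes the operator monotone case.
The finite-dimensional result suggests that no regularity should be needed.
This is false. Indeed, in the $C^1$ case neither the continuity nor the
positivity of $f'$ can be given up, even at one point.

\begin{theorem}\label{thm:example}
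There are an invertible operator $T\neq T^*$ on a separable Hilbert space and
strictly increasing functions $f_1,f_2$ on $[0,\infty)$, both satisfying
\eqref{eq:f}, such that
\begin{enumerate}
\item[(i)] $f_1$ is differentiable everywhere and $C^\infty$ except at $1$, and
$f_1'$ lies between two positive constants;
\item[(ii)] $f_2$ is $C^\infty$, and $f_2'(t)>0$ for $t\neq1$.
\end{enumerate}
\end{theorem}

For the quantitative problem, let $\omega(\varepsilon)$ be the supremum of
$\|\im T\|$ over all Hilbert space contractions $T$ with
$|T|\leq|\re T|+\varepsilon$.

\begin{theorem}\label{thm:stability}
If $T\in\mathcal B(\mathcal H)$, $\varepsilon\geq0$ and
$|T|\leq|\re T|+\varepsilon$, then
\[
 \|\im T\|\leq750\sqrt{\varepsilon\|T\|}.
\]
Moreover, $\omega(\varepsilon)/\sqrt{2\varepsilon}\to1$ as $\varepsilon\to0$.
\end{theorem}

Thus scalars are asymptotically extremal. We have not optimized the number
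$750$, and we do not know whether $\omega(\varepsilon)\leq\sqrt{2\varepsilon}$
for every $\varepsilon$.

The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:example}
and~\ref{sec:stability}, respectively.

\section{A vanishing lemma and proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with two elementary facts. If $A=\re T$ and $P=|T|$, then
$(T-\lambda)^*(T-\lambda)\geq0$ reads
\begin{equation}\label{eq:pencil}
 P^2\geq2\lambda A-\lambda^2=A^2-(A-\lambda)^2\qquad(\lambda\in\mathbb R).
\end{equation}
If $K\geq0$ and $E$ is a projection, then $\|EKE\|=\|K^{1/2}EK^{1/2}\|$. Hence
\begin{equation}\label{eq:subadd}
 \|EKE\|\leq\sum_j\|E_jKE_j\|\qquad\text{if }E\leq\sum_jE_j,
\end{equation}
for finitely many projections $E_j$; compare \cite[(15)]{Ma}. The idea of
compressing tangent-line inequalities like \eqref{eq:pencil} to short spectral
intervals appears in Hayashi's work on Jensen's inequality \cite{H}.

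In the next two lemmas, $X$ and $Y$ are bounded self-adjoint operators and
$K=X-Y\geq0$. Put $J(\mu,r)=[\mu-r,\mu+r]$ and
\[
 \kappa_X(J)=\|E_X(J)KE_X(J)\|,\qquad
 \gamma_X(\mu,r)=\int_{2r}^\infty\kappa_X(J(\mu,s))\,\frac{ds}{s^2}.
\]
Define $\kappa_Y$ and $\gamma_Y$ in the same way, with the same $K$.

\begin{lemma}\label{lem:sylvester}
Let $r>0$, $J=J(\mu,r)$ and $\Omega=\mathbb R\setminus J(\mu,2r)$.
\begin{enumerate}
\item[(a)] For bounded intervals $U,V$ at positive distance,
\[
 \|E_X(U)E_Y(V)\|\leq\frac{(\kappa_X(U)\kappa_Y(V))^{1/2}}{\dist(U,V)}.
\]
\item[(b)] $\bigl\||Y-\mu|^{1/2}E_Y(\Omega)E_X(J)\bigr\|^2
 \leq4\gamma_Y(\mu,r)\kappa_X(J)$.
\item[(c)] If $\gamma_X(\mu,r)\leq1/4$, then
 $\kappa_Y(J)\leq4\kappa_X(J(\mu,2r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a bounded interval with centre $\mu$, and let $U$ be a Borel set at
positive distance from $V$. The operator $Z=E_X(U)E_Y(V)$ satisfies
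$XZ-ZY=E_X(U)KE_Y(V)$. Iterating this equation gives the familiar series
(see \cite{BR})
\begin{equation}\label{eq:series}
 Z=\sum_{n\geq0}(X-\mu)^{-n-1}E_X(U)KE_Y(V)(Y-\mu)^n.
\end{equation}
Summing the norms of the terms proves (a).

Now take $U=\Omega$ and $V=J$, and put
$\Gamma=|X-\mu|^{-1/2}E_X(\Omega)K^{1/2}$. Since
$|X-\mu|^{-1}E_X(\Omega)\leq\int_{2r}^\infty E_X(J(\mu,s))s^{-2}\,ds$, we have
$\|\Gamma\|^2\leq\gamma_X(\mu,r)$. By \eqref{eq:series},
\[
 \bigl\||X-\mu|^{1/2}Z\bigr\|\leq2\|\Gamma\|\kappa_Y(J)^{1/2}.
\]
Interchanging $X$ and $Y$ changes only a sign in \eqref{eq:series}, and gives
(b). Finally, $K^{1/2}Z=\Gamma^*|X-\mu|^{1/2}Z$, so
\[
 \kappa_Y(J)^{1/2}=\|K^{1/2}E_Y(J)\|
 \leq\kappa_X(J(\mu,2r))^{1/2}+2\gamma_X(\mu,r)\kappa_Y(J)^{1/2}.
\]
This proves (c).
\end{proof}

A Lipschitz function $\psi$ need not satisfy
$\|\psi(X)-\psi(Y)\|\leq C\|X-Y\|$. We get around this by an induction on
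scales.

\begin{lemma}\label{lem:vanishing}
There is an absolute constant $\eta>0$ with the following property. Let
$\psi\colon\mathbb R\to\mathbb R$ be $1$-Lipschitz and $L=\psi(X)-\psi(Y)$.
Suppose that $\|K\|\leq\eta$ and
\begin{equation}\label{eq:hyp}
 \kappa_X(J)\leq\eta\bigl(\|E_X(J)LE_X(J)\|+|J|^2\bigr)
\end{equation}
for all compact intervals $J\subset[1/4,\infty)$. Then
$KE_X([1/2,\infty))=0$.
\end{lemma}

\begin{proof}
The letter $C$ stands for absolute constants. We shall choose an absolute
constant $N\geq16$, and then $\eta\leq1/(4N^2)$. For $\tau>0$ put
$w_\tau([a,b])=\tau+\max(b,1/2)-a$, and consider the statement
\begin{equation}\label{eq:induction}
 \kappa_X(J)\leq w_\tau(J)^2+w_\tau(J)|J|^{1/2}
 \quad\text{for all compact intervals }J.
\end{equation}
It holds for $\tau=1$. We claim that it implies the same statement with the
right side divided by $4$, and hence the statement for $\tau/2$. Granting this
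and letting $\tau\to0$, we get $\kappa_X(J)\leq|J|^2+|J|^{3/2}$ for
$J\subset[1/2,\infty)$. Applying \eqref{eq:subadd} to finer and finer
partitions then proves the lemma.

Assume \eqref{eq:induction}. Fix $J$ with centre $\mu$, and put $w=w_\tau(J)$.
If $w\geq1/N$, then $\kappa_X(J)\leq\eta\leq w^2/4$. So let $w<1/N$, and put
\[
 \delta=Nw^2,\qquad r=\max(|J|,\delta)\leq w.
\]

\emph{Step 1: bounds near $J$.} Let $|\nu-\mu|\leq2r$ and $s\geq\delta/2$.
Then $s\geq w^2$ and $w_\tau(J(\nu,s))\leq5w+2s$. From \eqref{eq:induction} and
$\|K\|\leq\eta$ we obtain
\[
 \kappa_X(J(\nu,s))\leq C\varphi(s),\qquad
 \varphi(s)=ws^{1/2}+\min(s^{3/2},\eta),
\]
with $C$ independent of $N$. Since
\[
 \int_\delta^\infty\varphi(s)\frac{ds}{s^2}
 \leq2N^{-1/2}+3\eta^{1/3}\leq5N^{-1/2},
\]
we can fix $N$ so that $\gamma_X(\nu,s)\leq1/4$ for all these $\nu$ and $s$.
Lemma~\ref{lem:sylvester}(c) gives $\kappa_Y(J(\nu,s))\leq C\varphi(s)$. It
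follows that $\gamma_Y(\mu,r)\leq C$ and, because $r\leq w$, that
\begin{equation}\label{eq:both}
 \kappa_X(U),\ \kappa_Y(U)\leq Cw|U|^{1/2}
\end{equation}
for every interval $U\subset J(\mu,2r)$ with $|U|\geq\delta$.

\emph{Step 2: subdivision.} Put $\ell_j=4r\cdot16^{-j}$, and let $n$ be the
last index with $\ell_n\geq\delta$. For $0\leq j\leq n$, take nested partitions
of $J(\mu,2r)$ into $16^j$ intervals of length $\ell_j$. Let $\Lambda_j$ be the
maximum of $\|E_X(U)LE_Y(V)\|$ over equal or adjacent intervals $U,V$ of the
$j$th partition. Subtracting a constant from $\psi$ does not change $L$, so for
all bounded intervals $U,V$,
\begin{equation}\label{eq:lip}
 \|E_X(U)LE_Y(V)\|\leq\diam(U\cup V)\,\|E_X(U)E_Y(V)\|.
\end{equation}
As $\ell_n<16Nw^2$, this gives $\Lambda_n\leq2\ell_n\leq Cw\ell_n^{1/2}$.

For $j<n$, split an equal or adjacent pair $U,V$ into $256$ pairs from the next
partition. Those that are again equal or adjacent form three families,
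according to the difference of their positions. Within a family, the blocks of
$L$ have orthogonal initial spaces and orthogonal ranges, so their sum has norm
at most $\Lambda_{j+1}$. Every other pair is at distance at least $\ell_{j+1}$,
and its block has norm at most $Cw\ell_j^{1/2}$ by \eqref{eq:lip},
Lemma~\ref{lem:sylvester}(a) and \eqref{eq:both}. Thus
\[
 \frac{\Lambda_j}{\ell_j^{1/2}}
 \leq\frac34\,\frac{\Lambda_{j+1}}{\ell_{j+1}^{1/2}}+Cw,
\]
and therefore $\Lambda_0\leq Cwr^{1/2}$.

\emph{Step 3: the improved bound.} Put $J'=J(\mu,r)$, $E=E_X(J')$ and
$\Omega=\mathbb R\setminus J(\mu,2r)$. We may assume that $\psi(\mu)=0$. Then
$\|\psi(X)E\|\leq r$ and $|\psi(Y)|\leq|Y-\mu|$, so
Lemma~\ref{lem:sylvester}(b) and Step~1 give
\[
 \|ELE_Y(\Omega)E\|\leq2\bigl\||Y-\mu|^{1/2}E_Y(\Omega)E\bigr\|^2
 \leq Cwr^{1/2}.
\]
Adding $\Lambda_0$, we find $\|ELE\|\leq Cwr^{1/2}$. Since
$w_\tau(J')\leq3w<1/4$, the interval $J'$ lies in $[1/4,\infty)$. By
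\eqref{eq:hyp},
\[
 \kappa_X(J)\leq\kappa_X(J')\leq\eta(Cwr^{1/2}+4r^2)
 \leq C\eta\,(w^2+w|J|^{1/2}).
\]
The claim follows once $C\eta\leq1/4$.
\end{proof}

To apply the lemma, we magnify the top of the spectrum by a M\"obius map.
A M\"obius change of variables is also used in \cite{S}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=\re T$, $D=|A|$ and $P=|T|$. By the theorem of \cite{FI} quoted in the
introduction, it is enough to prove that $P=D$.

Let $m$ be the least $t\geq0$ such that $P=D$ on $\Ran E_D((t,\infty))$.
For $t=m$ this subspace reduces $A$ and $P$, and we restrict both operators to
its orthogonal complement. The inequalities \eqref{eq:pencil} and
$f(P)\leq f(D)$ persist. Now $D\leq m$, so $f(P)\leq f(m)$ and $P\leq m$.
If $m=0$, we are done. Suppose that $m>0$.

Multiply the function $u$ in \eqref{eq:regular} by a positive constant so that
the limit is $2m$, and put $v(t)=m^2-t^2$. For $\rho>0$ define, on $[0,m]$,
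\[
 F=\frac{\rho}{\rho+u},\qquad G=\frac{\rho}{\rho+v},
\]
and let $X=F(D)$ and $Y=F(P)$. The L\"owner--Heinz inequality gives
$u(P)\geq u(D)$, so $K=X-Y\geq0$. Below, $o(1)$ and $O(\cdot)$ refer to
$\rho\to0$ and are uniform in points and intervals.

Since $u/v\to1$ at $m$, while $F$ and $G$ tend to zero uniformly away from $m$,
we have $\sup|F-G|=o(1)$. For small $\rho$, the set $\Delta=\{F\geq1/8\}$ is an
interval that shrinks to $m$, and $F$ maps it homeomorphically onto $[1/8,1]$.
The identity
\[
 F(t)-F(s)=\rho^{-1}F(s)F(t)\bigl(u(s)-u(t)\bigr)
\]
and its analogue for $G$ show that, for $s<t$ in $\Delta$,
\begin{equation}\label{eq:slopes}
 \frac{G(t)-G(s)}{F(t)-F(s)}=1+o(1),\qquad
 \frac{t-s}{F(t)-F(s)}=O(\rho).
\end{equation}
Let $\psi=(F-G)\circ F^{-1}$ on $[1/8,1]$, continued by constants to
$\mathbb R$. Its Lipschitz constant is $o(1)$. The function
$\chi=F-G-\psi\circ F$ vanishes on $\Delta$, and $\sup|\chi|=o(1)$. With
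$Q=G(D)-G(P)$, we have
\begin{equation}\label{eq:split}
 K=Q+\psi(X)-\psi(Y)+\chi(D)-\chi(P).
\end{equation}

By \eqref{eq:pencil}, $v(P)\leq v(D)+(A-\lambda)^2$. Adding $\rho$ and
inverting gives
\begin{equation}\label{eq:Q}
 Q\leq\rho\,(A-\lambda)^2(\rho+v(D))^{-2}\qquad(\lambda\in\mathbb R).
\end{equation}
Let $E_+=E_A([0,\infty))$ and $E_-=I-E_+$. Taking $\lambda=\pm m$ in
\eqref{eq:Q}, we get $E_\pm QE_\pm\leq\rho/m^2$. As $\|K-Q\|=o(1)$, it follows
from \eqref{eq:subadd} that $\|K\|=o(1)$.

Next, let $J\subset[1/4,\infty)$ be a compact interval with
$E=E_X(J)\neq0$. By \eqref{eq:slopes}, $F^{-1}(J)$ is an interval of length
$O(\rho|J|)$. Taking $\lambda\in\pm F^{-1}(J)$ in \eqref{eq:Q} gives
$EE_\pm QE_\pm E\leq O(\rho)|J|^2$. Also, $\chi(D)E=0$, and by
Lemma~\ref{lem:sylvester}(a),
\[
 \|E\chi(P)E\|\leq o(1)\,\|EE_Y([0,1/8])\|^2\leq o(1)\,\kappa_X(J).
\]
Compress \eqref{eq:split} by $EE_+$ and by $EE_-$, and use \eqref{eq:subadd}.
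This yields
\[
 \kappa_X(J)\leq2\|E(\psi(X)-\psi(Y))E\|+o(1)|J|^2+o(1)\kappa_X(J).
\]
For small $\rho$, Lemma~\ref{lem:vanishing} therefore applies with the
$1$-Lipschitz function $4\psi/\eta$.

We conclude that $Y=X$ on the range of
$E_X([1/2,\infty))=E_D([m',m])$, where $m'=F^{-1}(1/2)<m$. This subspace
reduces $X$ and $Y$. Since $F$ is strictly increasing, $P=D$ on it, contrary to
the choice of $m$.
\end{proof}

\section{A counterexample and proof of Theorem~\ref{thm:example}}\label{sec:example}

We construct an operator $D$ and a perturbation which, with either sign, moves
every eigenvalue of $D$ strictly downwards. The trace forbids this for
matrices, but two isometries with orthogonal ranges make it possible.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $V_1,V_2$ be isometries of $\ell^2$ with orthogonal ranges. Let $\alpha>0$
be small; the constants in $O(\cdot)$ below are absolute. On
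$\mathcal K=\bigoplus_{n\geq1/\alpha}\ell^2$, with coordinate projections
$E_n$ indexed by integers, let $N=\sum nE_n$. This is an unbounded self-adjoint
operator with $\|N^{-1}\|\leq\alpha$. Let $S$ send a vector $x$ in the $n$th
summand to the sum of $V_1x$ in summand $n+1$ and $\sqrt2\,V_2x$ in summand
$n+2$. Put $R=S+S^*$ and
\[
 D=I-N^{-1},\qquad P_\pm=D\pm\alpha N^{-1}RN^{-1},\qquad
 T=\begin{pmatrix}0&P_-\\P_+&0\end{pmatrix}.
\]
The operators $P_\pm$ are positive, invertible and distinct. So $T$ is
invertible and not self-adjoint, and
\[
 |T|=P_+\oplus P_-,\qquad|\re T|=D\oplus D.
\]

Fix a sign. A Neumann series shows that $I-P_\pm=H^{-1}$, where $H=N+Z$ has the
same domain as $N$ and
\begin{equation}\label{eq:Z}
 Z=Z^*=\sum_{k\geq1}(\pm\alpha)^k(RN^{-1})^{k-1}R=\pm\alpha R+O(\alpha^3).
\end{equation}
Let $\nu$ be in the spectrum of $H$. Then $|\nu-n|\leq\|Z\|=O(\alpha)$ for some
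index $n$. The compression of $H-\nu$ to $\ker E_n$ is invertible, with inverse
$\sum_{j\neq n}(j-n)^{-1}E_j+O(\alpha)$. Since $E_nRE_n=0$, its Schur
complement, acting on the $n$th summand, is
\[
 n-\nu-\alpha^2\Sigma_n+O(\alpha^3),\qquad
 \Sigma_n=\sum_{j\neq n}\frac{E_nRE_jRE_n}{j-n}.
\]
The terms $j=n+1$ and $j=n+2$ each equal $I$. The terms $j=n-1$ and $j=n-2$,
when present, equal $-V_1V_1^*$ and $-V_2V_2^*$. Hence $\Sigma_n\geq I$. The
Schur complement is not invertible, so for small $\alpha$,
\begin{equation}\label{eq:spectrum}
 n-\tfrac14\leq\nu\leq n-\tfrac12\alpha^2.
\end{equation}

Choose a $C^\infty$ function $g\colon\mathbb R\to\mathbb R$ with $g'>0$ and
\[
 g(\nu+1)=g(\nu)+1,\qquad g(0)=\tfrac12,\qquad
 g(\nu)=\nu\ \text{ on }[-\tfrac14,-\tfrac12\alpha^2].
\]
Then $g(N)=N+\frac12$, while $g(H)=H$ by \eqref{eq:spectrum}. For $0\leq t<1$
put
\[
 f_1(t)=-\frac1{g(1/(1-t))},\qquad f_2(t)=-e^{-g(1/(1-t))}.
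\]
Let $f_1(1)=f_2(1)=0$, and for $t>1$ let $f_1(t)=t-1$ and
$f_2(t)=e^{-1/(t-1)}$. For $t<1$ and $\nu=1/(1-t)$, we have
$f_1'(t)=g'(\nu)\nu^2/g(\nu)^2$. Also $f_1'(1)=1$, because $g(\nu)/\nu\to1$.
This gives (i). All derivatives of $g$ are bounded, so all derivatives of $f_2$
tend to $0$ at $1$. This gives (ii).

Since $I\leq H\leq N+\frac12$,
\[
 f_1(P_\pm)=-H^{-1}\leq-(N+\tfrac12)^{-1}=f_1(D).
\]
For $f_2$, note that $R$ changes the index $n$ by at most $2$. Thus
$e^{-sN}Re^{sN}$ is bounded uniformly for $0\leq s\leq1/2$, and by \eqref{eq:Z}
the operator $Z(s)=e^{-sN}Ze^{sN}$ has norm $O(\alpha)$. The Dyson expansion
gives
\begin{align*}
 e^{-H/2}&=\Bigl(I+\sum_{k\geq1}(-1)^k
 \int_{0\leq s_1\leq\dots\leq s_k\leq1/2}Z(s_1)\cdots Z(s_k)\,ds\Bigr)e^{-N/2}\\
 &=(I+O(\alpha))e^{-N/2}.
\end{align*}
For small $\alpha$, we get $\|e^{-H/2}x\|\geq e^{-1/4}\|e^{-N/2}x\|$ for all
$x$. Therefore
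\[
 f_2(P_\pm)=-e^{-H}\leq-e^{-N-1/2}=f_2(D).\qedhere
\]
\end{proof}

\section{Commutator estimates and proof of Theorem~\ref{thm:stability}}
\label{sec:stability}

We shall need the following case of \cite[Theorem~2.2]{AKM}: if $a,b,c$ are
bounded self-adjoint operators with $0\leq c\leq|a|$, then
\begin{equation}\label{eq:AKM}
 b^2+i[a,b]+|a|c+c|a|\leq c^2\quad\Longrightarrow\quad b=c=0.
\end{equation}
Here $[a,b]=ab-ba$. The sharp constant comes from the next lemma. Its proof
uses Kato's method for positive commutators \cite{Ka}.

\begin{lemma}\label{lem:linear}
Let $a,b,c\in\mathcal B(\mathcal H)$ be self-adjoint, with $\|a\|\leq1$,
$c\geq0$, $cE_a(\{0\})=0$ and
\begin{equation}\label{eq:linear}
 i[a,b]+|a|c+c|a|=0.
\end{equation}
Suppose that, for some $C$ and all compact intervals $J\subset[-1,1]$,
\begin{equation}\label{eq:local}
 \|E_a(J)bE_a(J)\|\leq\max_{s\in J}|s|^{1/2}+C|J|^{1/4}.
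\end{equation}
Then $\|b\|\leq1$.
\end{lemma}

\begin{proof}
Let $(\mathsf Hu)(s)=\frac i\pi\,\mathrm{p.v.}\int\frac{u(t)}{s-t}\,dt$. This is
a self-adjoint unitary on $L^2(\mathbb R;\mathcal H)$. We first show that, for
$u$ supported in $[-1,1]$,
\begin{equation}\label{eq:hilbert}
 \bigl|\re\langle\mathsf Hu,|s|u\rangle\bigr|\leq\bigl\||s|^{1/4}u\bigr\|^2.
\end{equation}
We may assume that $u$ is smooth and vanishes near $0$. Let $u_0$ and $u_1$ be
its even and odd parts, and let $\mathsf M=\frac12(|s|\mathsf H+\mathsf H|s|)$.
Since $\mathsf M$ is symmetric and reverses parity, the left side of
\eqref{eq:hilbert} is $2|\re\langle\mathsf Mu_0,u_1\rangle|$. For $s>0$,
\[
 (\mathsf Mu_0)(s)=\frac{is}\pi\,\mathrm{p.v.}\!\int_0^\infty
 \frac{u_0(t)}{s-t}\,dt=\sqrt s\,(\mathsf Hv)(\sqrt s),
 \qquad v(\tau)=|\tau|u_0(\tau^2).
\]
Hence
$\||s|^{-3/4}\mathsf Mu_0\|^2=2\|\mathsf Hv\|^2=2\|v\|^2=\||s|^{1/4}u_0\|^2$.
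So the left side of \eqref{eq:hilbert} is at most
$2\||s|^{1/4}u_0\|\,\||s|^{3/4}u_1\|\leq\||s|^{1/4}u\|^2$, as required.

By \eqref{eq:linear}, $b$ leaves $\ker a$ invariant, and by \eqref{eq:local} it
vanishes there. It is therefore enough to bound the compressions of $b$ to
$\Ran E_{|a|}([\delta,1])$ for $\delta>0$. The hypotheses pass to these
compressions, so we may assume that $a$ is invertible.

Put $y=\int_0^\infty e^{-t|a|}be^{-t|a|}\,dt$, the unique solution of
$|a|y+y|a|=b$. Then \eqref{eq:linear} gives $i[a,y]=-c$. Thus
$e^{ita}ye^{-ita}$ has derivative $-e^{ita}ce^{-ita}\leq0$. It has strong limits
$y_\pm$ as $t\to\pm\infty$, and these commute with $a$. If $0\notin J$ and
$E=E_a(J)$, then
\[
 \|Ey_\pm E\|\leq\|EyE\|\leq\frac{\|EbE\|}{2\min_{s\in J}|s|}.
\]
Put $\theta=|a|^{1/2}$. Using \eqref{eq:local} on fine partitions of the
spectrum of $a$, we obtain $\|\theta y_\pm\|\leq1/2$.

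For $x\in\mathcal H$, define the Fourier--Plancherel transform
\[
 (\mathcal Fx)(s)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}
 e^{its}c^{1/2}e^{-ita}x\,dt.
\]
On the $t$-side, $\mathsf H$ is multiplication by $\sgn t$. Integrating
$e^{ita}ce^{-ita}$ over the two half-lines shows that $\mathcal F$ is bounded
and that
\[
 \mathcal F^*\mathcal F=y_--y_+,\qquad
 \mathcal F^*\mathsf H\mathcal F=2y-y_+-y_-.
\]
Also $\mathcal Fe^{i\tau a}=e^{i\tau s}\mathcal F$ for real $\tau$, so
$\mathcal F\phi(a)=\phi(s)\mathcal F$ for bounded Borel functions $\phi$. In
particular, $u=\mathcal Fx$ is supported in $[-1,1]$, and
\begin{gather*}
 \langle bx,x\rangle=\langle\theta^2(y_++y_-)x,x\rangle
 +\re\langle\mathsf Hu,|s|u\rangle,\\
 \bigl\||s|^{1/4}u\bigr\|^2=\langle\theta(y_--y_+)x,x\rangle.
\end{gather*}
Since $0\leq\theta\leq I$, inequality \eqref{eq:hilbert} now gives
\[
 \pm b\leq(I\pm\theta)\theta y_--(I\mp\theta)\theta y_+
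 \leq\tfrac12(I\pm\theta)+\tfrac12(I\mp\theta)=I.\qedhere
\]
\end{proof}

For the next lemma, let $T=A+iB$ be a contraction with $A,B$ self-adjoint, and
put $D=|A|$ and $P=|T|$. Suppose that $P\leq D+\varepsilon$, where
$0<h=\sqrt\varepsilon\leq1/50$. Put $K=D+\varepsilon-P$, $k=\|K\|$ and
$\kappa(U)=\|E_A(U)KE_A(U)\|$. Then $0\leq K\leq D+\varepsilon$, and expanding
$T^*T=P^2$ gives
\begin{equation}\label{eq:identity}
 B^2+i[A,B]+DK+KD=K^2+2\varepsilon(D-K)+\varepsilon^2.
\end{equation}
Consider the sets
\[
 U_0=\{0\},\qquad
 U_{\pm j}=\pm\bigl(\varepsilon j(j-1),\,\varepsilon j(j+1)\bigr]
 \quad(1\leq j<1/h+1),
\]
which are disjoint and cover $[-1,1]$. Put $\lambda_j=\varepsilon(j^2+1)$.
Merge $U_0$ and all $U_j$ with $\lambda_j<3k/4$ into one \emph{central cell}
$U_*$, and call the remaining $U_j$ \emph{outer cells}.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] Each outer cell $U$ has $\kappa(U)\leq21\varepsilon$. The sum of
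$\kappa(U)$ over all cells is at most $176h$. Moreover, $k\leq176h$ and
$U_*\subset[-176h,176h]$.
\item[(b)] Let $E$ be the spectral projection of $A$ for a union of cells, and
let $\sigma$ be the sum of $\kappa(U)$ over these cells. Then
\[
 \|EBE\|\leq\bigl(2\varepsilon\|DE\|+\varepsilon^2+880h\sigma\bigr)^{1/2}+2\sigma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_j$ be an outer cell and $\lambda=\lambda_j$. Take a unit vector
$x\in\Ran E_A(U_j)$, and put $t=\langle Kx,x\rangle$. By \eqref{eq:pencil},
$2\lambda(\pm A-P)\leq(P-\lambda)^2$; we choose the sign of $j$. We have
$P-\lambda=(D-\varepsilon j^2)-K$, with
$\|(D-\varepsilon j^2)x\|\leq\varepsilon|j|\leq\sqrt{\varepsilon\lambda}$ and
$\|Kx\|^2\leq kt$. Hence
\[
 2\lambda(t-\varepsilon)\leq\bigl(\sqrt{\varepsilon\lambda}+\sqrt{kt}\bigr)^2
 \leq5\varepsilon\lambda+\tfrac54kt\leq5\varepsilon\lambda+\tfrac53\lambda t,
\]
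so $t\leq21\varepsilon$. On $U_*$ we have $|s|\leq3k/4+h$, and thus
$\kappa(U_*)\leq3k/4+h+\varepsilon$. There are at most $2/h+2$ outer cells.
By \eqref{eq:subadd},
\[
 k\leq\sum_U\kappa(U)\leq\tfrac34k+43h+43h^2\leq\tfrac34k+44h.
\]
This gives $k\leq176h$ and the remaining assertions.

(b) Let $s_U$ be the midpoint of the cell $U$, and put
$A_0=\sum_Us_UE_A(U)$. Both $A-A_0$ and $D-|A_0|$ have norm at most $176h$.
With sums now running over the given cells, put
\[
 W=-i\sum_{U,V}\sgn(s_U-s_V)E_A(U)KE_A(V).
\]
This operator is self-adjoint, and $\|W\|\leq\sigma$ because
\[
 |\langle Wx,x\rangle|\leq\Bigl(\sum_U\kappa(U)^{1/2}\|E_A(U)x\|\Bigr)^2
 \leq\sigma\|x\|^2.
\]
The kernel $|s|+|t|-|s-t|$ is twice the length of the intersection of the
segments from $0$ to $s$ and from $0$ to $t$, so it is positive semidefinite.
Therefore
\begin{multline*}
 E(|A_0|K+K|A_0|)E-i[A_0,W]\\
 =\sum_{U,V}(|s_U|+|s_V|-|s_U-s_V|)E_A(U)KE_A(V)\geq0.
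\end{multline*}
Since $\|EKE\|\leq\sigma$, replacing $A_0$ by $A$ changes the left side by at
most $704h\sigma$ in norm. Also $EK^2E\leq176h\sigma$, and $B_0=EBE$ satisfies
$B_0^2\leq EB^2E$. Compressing \eqref{eq:identity}, we obtain
\[
 B_0^2+i[A,B_0+W]\leq\beta^2,\qquad
 \beta=\bigl(2\varepsilon\|DE\|+\varepsilon^2+880h\sigma\bigr)^{1/2}.
\]
As in \cite[Lemma~2.1]{Ma}, test this on approximate unit eigenvectors $x_n$ of
$B_0+W$ for a spectral value of largest modulus. The commutator term tends to
zero, so $\limsup\|B_0x_n\|\leq\beta$. Thus $\|B_0+W\|\leq\beta+\sigma$ and
$\|B_0\|\leq\beta+2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For the inequality, we may assume that $\|T\|=1$ and $\varepsilon>0$. It is
trivial if $h=\sqrt\varepsilon>1/50$. Otherwise, Lemma~\ref{lem:cells} with
$E=I$ gives
\[
 \|B\|\leq\bigl(\sqrt{3+880\cdot176}+352\bigr)h\leq750h.
\]

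For $\varepsilon\leq1$, the scalar
$1-\varepsilon+i\sqrt{2\varepsilon-\varepsilon^2}$ shows that
$\omega(\varepsilon)\geq\sqrt{2\varepsilon-\varepsilon^2}$. For the upper bound,
let $T_n\in\mathcal B(\mathcal H_n)$ be contractions with
$|T_n|\leq|\re T_n|+\varepsilon_n$, where $0<h_n=\sqrt{\varepsilon_n}\leq1/50$
and $h_n\to0$. We use the notation of Lemma~\ref{lem:cells} with an index $n$,
and must prove that $\limsup\|B_n\|/h_n\leq\sqrt2$.

Take a faithful unital representation of the $C^*$-algebra of bounded sequences
$(X_n)$, $X_n\in\mathcal B(\mathcal H_n)$, modulo null sequences. Its norm is
$\limsup\|X_n\|$. Let $a$, $b$, $c$, $q$ and $a_0$ be the images of the bounded
sequences
\[
 A_n,\qquad B_n/h_n,\qquad K_n/h_n,\qquad E_{A_n}(U_{*,n}),\qquad
 A_nE_{A_n}(U_{*,n})/h_n.
\]
Then $aq=0$, and dividing \eqref{eq:identity} by $h_n$ gives \eqref{eq:linear}.

For a bounded open interval $J'$, let $q_{J'}$ be the image of the sequence of
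spectral projections of $A_n$ for the union of the cells meeting $J'$.
We have $\phi(a)q_{J'}=\phi(a)$ for continuous $\phi$ supported in $J'$, so
$E_a(J)\leq q_{J'}$ for compact $J\subset J'$. At most $2|J'|^{1/2}/h_n+4$
outer cells meet $J'$. By Lemma~\ref{lem:cells}(a),
\begin{equation}\label{eq:outer}
 \limsup_{n\to\infty}\frac1{h_n}
 \sum_{\substack{U\text{ outer}\\U\cap J'\neq\emptyset}}\kappa_n(U)
 \leq42|J'|^{1/2}.
\end{equation}

We next show that the central cell is negligible. Put $z=I-E_a(\{0\})$ and
$q'=E_a(\{0\})-q$. If $0\in J'$, then $q'\leq q_{J'}-q$. Letting $J'$ shrink
and using \eqref{eq:subadd} and \eqref{eq:outer}, we get $cq'=0$.
By \eqref{eq:linear}, $iabq=-|a|cq$. Hence $zbq=i\sgn(a)cq$, and so
$qbzbq=qczcq$. With $b_0=qbq$ and $c_0=qcq$, it follows that
\[
 qb^2q-qc^2q\geq b_0^2-c_0^2.
\]
Compressing \eqref{eq:identity} to the central cell and dividing by
$\varepsilon_n$ gives
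\[
 qb^2q+i[a_0,b_0]+|a_0|c_0+c_0|a_0|=qc^2q.
\]
Also, $0\leq K_n\leq D_n+\varepsilon_n$ gives $0\leq c_0\leq|a_0|$. Thus
\eqref{eq:AKM} applies to $a_0,b_0,c_0$, and $c_0=0$. This means that
$\kappa_n(U_{*,n})/h_n\to0$, and it also gives $cE_a(\{0\})=cq+cq'=0$.

Consequently, \eqref{eq:outer} remains true when the central cell is included
in the sum. All cells have length $O(h_n)$. Apply Lemma~\ref{lem:cells}(b) to
the cells meeting $J'$, and let $J'$ decrease to a compact interval
$J\subset[-1,1]$. We obtain
\[
 \|E_a(J)bE_a(J)\|\leq\sqrt2\max_{s\in J}|s|^{1/2}+C|J|^{1/4}
\]
with an absolute constant $C$. Lemma~\ref{lem:linear}, applied to $a$,
$b/\sqrt2$ and $c/\sqrt2$, now gives
$\limsup\|B_n\|/h_n=\|b\|\leq\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} M.~A. Aouichaoui, F. Kittaneh and Y. Ma,
\emph{A proof of the Fong--Tsui conjecture}, arXiv:2609.16236 (2026).

\bibitem{BR} R. Bhatia and P. Rosenthal,
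\emph{How and why to solve the operator equation $AX-XB=Y$},
Bull. London Math. Soc. \textbf{29} (1997), 1--21.

\bibitem{FI} C.~K. Fong and V.~I. Istr\u{a}\c{t}escu,
\emph{Some characterizations of Hermitian operators and related classes of
operators. I}, Proc. Amer. Math. Soc. \textbf{76} (1979), 107--112.

\bibitem{FT} C.~K. Fong and S.~K. Tsui,
\emph{A note on positive operators},
J. Operator Theory \textbf{5} (1981), 73--76.

\bibitem{H} T. Hayashi,
\emph{A note on Jensen inequality for self-adjoint operators},
arXiv:0904.2428 (2009).

\bibitem{Ka} T. Kato,
\emph{Smooth operators and commutators},
Studia Math. \textbf{31} (1968), 535--546.

\bibitem{Ma} Y. Ma,
\emph{A general proof of the Fong--Tsui conjecture}, arXiv:2609.10797 (2026).

\bibitem{MS} M. Mbekhta and L. Suciu,
\emph{Partial isometries and the conjecture of C.~K. Fong and S.~K. Tsui},
J. Math. Anal. Appl. \textbf{437} (2016), 431--444.

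\bibitem{M} M.~H. Mortad,
\emph{A contribution to the Fong--Tsui conjecture related to self-adjoint
operators}, arXiv:1208.4346 (2012).

\bibitem{S} H. Stankovi\'c,
\emph{Operator monotone functions, the near order, and extensions of the
Fong--Tsui theorem}, arXiv:2612.10021 (2026).

\end{thebibliography}

\end{document}
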